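\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Classical Yang-Mills Potential Is Either Exactly Coulomb or Unbounded Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that the time dependence of color charges removes the Coulomb term from the quark-antiquark potential of classical Yang-Mills theory. We determine this potential for every SU($N$), defining it as the least field energy compatible with Gauss's law. No ansatz or expansion is used. There is a critical value $\alpha_*$ of the source coupling $\alpha$, independent of the separation, such that the potential is exactly Coulomb for $\alpha\le\alpha_*$ and equals $-\infty$ for $\alpha>\alpha_*$. We prove that $\sqrt{7/10}\le\alpha_*\le 3/2$ for every $N$ and every color charge. We also prove that the Coulomb field of the pair is a strict local minimum of the full nonlinear energy for all $\alpha<3/2$, and that this threshold is sharp.
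\end{abstract}
\maketitle

\section{Introduction}

The force between two heavy quarks is the simplest probe of the strong interaction. Quarkonium spectra are commonly described by the potential \cite{cornell}
\begin{equation}
V(r)=-\frac{c_1}{r}+c_2\,r .
\end{equation}
In electrodynamics the $1/r$ term is a theorem of the classical theory: among all fields that obey Gauss's law, the Coulomb field has the least energy. In Yang-Mills theory this is not obvious. The field carries color, Gauss's law contains the vector potential, and the colors of the sources can precess. A magnetic field costs energy, but it also screens the sources.

Nayak \cite{nayak} argued that the QCD potential has no Coulomb term. His reason at short distance is the running of the coupling. At long distance he identifies the potential with that of classical Yang-Mills theory, and argues that it is not of Coulomb form because the color charges depend on time (see also \cite{nayak2}). This last claim concerns the classical theory alone, and it is the one we examine.

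Most earlier results concern a single source. Let the quark carry the color matrix $Q$, put $\alpha_s=g^2/4\pi$, and let $\alpha$ be $\alpha_s$ times the difference between the largest and smallest eigenvalues of $Q$. Mandula \cite{mandula} found that the Coulomb field of one source becomes linearly unstable at $\alpha=3/2$. The same instability occurs for Wilson lines in large representations \cite{aharony}. Sikivie and Weiss \cite{sw} constructed fields with less than the Coulomb energy, among them a magnetic dipole field at strong coupling. Their screening at weak coupling uses an extended source whose color direction varies from point to point.

The closest nonlinear result that we know is due to Taubes \cite{taubes}. For one uniformly charged SU(2) ball he proved that the Coulomb field is the global minimum for $\alpha\le\sqrt2/4\approx0.354$ and is not for $\alpha>3/2$. Within an axially symmetric ansatz he obtained the threshold $3/2$. The sharp linear inequality behind this number was proved for general vector fields by Mederski and Qi \cite{mq}. For a pair, Asorey and Santagata \cite{as} studied instabilities of the Coulomb background and found a critical distance, which requires a length scale that is absent here. Reuvers, Solovej and Stuart \cite{rss} bounded the mutual energy of matrix-valued point charges uniformly in the gauge field, with a bound that for a pair is twice the Coulomb value. Their Hamiltonian omits the field-dependent self-energies, which drive Mandula's instability.

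Here we keep the whole field energy $H$, subtract only the constant divergent self-energy, and minimize over all fields and all color orientations. Call the infimum $V(r)$. Let $V_C(r)=-\alpha_sQ^aQ^a/r$ be the Coulomb potential and $H_B$ the magnetic energy. We prove two statements.

\medskip
\noindent{\bf (A)} {\it There is a number $\alpha_*$, depending only on $N$ and the direction of $Q$, with
\begin{equation}
0.836<\sqrt{7/10}\le\alpha_*\le 3/2,
\label{window}
\end{equation}
such that for every $r>0$
\begin{equation}
V(r)=\begin{cases}V_C(r),&\alpha\le\alpha_*,\\ -\infty,&\alpha>\alpha_*.\end{cases}
\label{main}
\end{equation}
Every state of finite energy obeys $H\ge V_C+(1-\alpha^2/\alpha_*^2)H_B$. For $\alpha<\alpha_*$ the Coulomb field is the only minimizer, up to gauge transformations.}

\medskip
\noindent{\bf (B)} {\it Let $r_1,r_2$ be the distances to the sources, and put
\begin{equation}
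f=\frac1{r_1}-\frac1{r_2},\qquad
\delta(A)=\sup\frac{|B|}{|\nabla f|},\qquad
K(\delta)=\frac94-3\delta-4\delta^2 .
\label{delta}
\end{equation}
If $\alpha^2<K(\delta(A))$, then $H\ge V_C$, with equality only for gauge transforms of the Coulomb field. If $\alpha>3/2$, then for every $\delta_0>0$ the energy is unbounded below on the states with $\delta(A)\le\delta_0$.}

\medskip
Statement (A) excludes any intermediate regime in which nonlinear effects change the coefficient of $1/r$. Statement (B) turns Mandula's linear threshold for one source into a sharp nonlinear local threshold for the pair, with no symmetry assumed.

Section II defines the potential. Section III reduces the pair to a single source, and Section IV proves the inequalities needed for that source. Section V constructs states of arbitrarily negative energy. Section VI deduces (A) and (B), and Section VII concludes.

\section{Gauss's Law Defines the Potential for Arbitrary Motion of the Colors}

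Fields are traceless Hermitian $N\times N$ matrices, with $g$ absorbed into them. We write $D=\nabla-i[A,\cdot\,]$, so that $[D_j,D_k]=-i[F_{jk},\cdot\,]$, and $B_l=\frac12\epsilon_{ljk}F_{jk}$. For arbitrary matrices let $\la X,Y\ra=2\,{\rm Re}\tr X^\dagger Y$, so that $|Q|^2=Q^aQ^a$. For Hermitian $X$ let $\osc X$ be its largest eigenvalue minus its smallest. In an eigenbasis of $X$ one sees that
\begin{equation}
|[X,Y]|\le(\osc X)\,|Y|\le|X|\,|Y| .
\label{comm}
\end{equation}

Fix $Q\neq0$ and put
\begin{equation}
q=\alpha_sQ=\alpha n,\qquad \osc n=1 .
\end{equation}
The sources sit at $x_1$ and $x_2$, with $r=|x_1-x_2|$ and $r_i=|x-x_i|$. Classical color charges evolve by conjugation \cite{wong}. We therefore let $q_1$ be any conjugate of $q$ and $q_2$ any conjugate of $-q$.

A {\it state} consists of such charges, a smooth potential $A$ on $\R^3$, and an electric field $E$ that is smooth and obeys $D\cdot E=0$ away from the sources. Near $x_i$, in a gauge with $A(x_i)=0$, we require
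\begin{equation}
E=q_i\,\frac{x-x_i}{r_i^3}+O(1).
\label{sing}
\end{equation}
Two such gauges differ by a transformation with vanishing derivative at $x_i$, so the condition does not depend on the choice. These conditions express Gauss's law with point sources. The energy and the potential are
\begin{equation}
H=\frac1{2g^2}\lim_{\epsilon\to0}\left[\int_{r_1,r_2>\epsilon}|E|^2-\frac{8\pi|q|^2}{\epsilon}\right]+H_B,
\qquad H_B=\frac1{2g^2}\int|B|^2,\qquad V(r)=\inf H .
\label{energy}
\end{equation}
By (\ref{sing}) the limit exists in $(-\infty,\infty]$. The subtracted term is the same for every state.

The Coulomb state has $A=0$, $q_1=-q_2=q$ and $E=-q\nabla f$. It is a static solution with constant colors, and its energy is
\begin{equation}
V_C=-\frac{4\pi|q|^2}{g^2r}=-\frac{\alpha_s|Q|^2}{r}.
\end{equation}

A state is a set of Cauchy data. The colors are arbitrary, and the time derivative of $A$ is contained in $E$. A lower bound on $H$ therefore holds at every instant of every solution with this regularity, however the colors precess.

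\section{A Quark-Antiquark Pair Is Stable Whenever a Single Quark Is Stable}

We shall repeatedly use the identity
\begin{equation}
|D(wu)|^2=\nabla\cdot\big(w|u|^2\nabla w\big)+w^2|Du|^2,
\label{gs}
\end{equation}
valid for a real harmonic function $w$ and a matrix field $u$.

Let ${\cal A}$ be the set of smooth potentials on $\R^3$ that vanish near the origin and have $\int|B|^2<\infty$. For $A\in{\cal A}$ and $R>0$ define
\begin{equation}
\Gamma_R(A)=\inf_u\int_{|y|<R}\frac{|Du|^2}{|y|^2}\,d^3y ,
\end{equation}
where $u$ runs over the Lipschitz fields that equal $n$ near the origin. This quantity measures the electric energy that a single source gains by screening. The basic inequality is
\begin{equation}
\int_{\R^3}|B|^2\ \ge\ K\,\Gamma_R(A)\qquad\text{for all }R>0 .
\label{hardy}
\end{equation}
It is a nonlinear counterpart of the Hardy inequality for the curl in \cite{mq}. We define $\alpha_*^2$ as the supremum of the constants $K$ for which (\ref{hardy}) holds on all of ${\cal A}$. It depends only on the eigenvalues of $n$. We shall see that it is positive and finite.

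\subsection{The dipole field lines map a half space onto all of space}

Let $\Omega=\{r_1<r_2\}=\{f>0\}$. We send the equipotentials of $f$ to spheres and its field lines to rays, preserving the flux. This is a form of Hersch's harmonic transplantation \cite{hersch}, which has been applied to scalar Hardy inequalities \cite{st}. What we need to show is that the map does not increase the magnetic energy of any gauge field.

Use cylindrical coordinates $(\rho,\varphi,z)$, with the sources on the axis at $z=0$ and $z=r$. Let $\theta_1,\theta_2$ be the interior angles at $x_1,x_2$ of the triangle $x_1x_2x$. Then $\sin\theta_i=\rho/r_i$. Put
\begin{equation}
c=\cos\theta_1+\cos\theta_2=\frac z{r_1}+\frac{r-z}{r_2}\in[0,2].
\end{equation}
For $x\in\Omega\setminus\{x_1\}$, let $y=\Theta(x)$ be the point with the same azimuth $\varphi$ and with radius and polar angle
\begin{equation}
|y|=1/f,\qquad\cos\vartheta=c-1 .
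\end{equation}
Differentiation gives $\partial_\rho c=\rho\,\partial_zf$ and $\partial_zc=-\rho\,\partial_\rho f$. Thus $\nabla f$, $\nabla c$ and $\nabla\varphi$ are orthogonal. The map $\Theta$ sends these directions to orthogonal directions and stretches them by
\begin{equation}
\mu_1=\frac{|\nabla f|}{f^2},\qquad
\mu_2=\frac{\rho|\nabla f|}{f\sin\vartheta},\qquad
\mu_3=\frac{\sin\vartheta}{\rho f},\qquad\text{so that}\quad\mu_1=\mu_2\mu_3 .
\end{equation}

Write $\theta_{1,2}=\sigma\pm\nu$. Then $0\le\nu\le\sigma\le\pi/2$ and $c=2\cos\sigma\cos\nu$. Moreover
\begin{align}
(\sin\theta_1-\sin\theta_2)^2&=4\cos^2\sigma-c^2,\nonumber\\
\sin^2\vartheta&=4\cos\sigma\cos\nu-c^2,\nonumber\\
(\sin\theta_1+\sin\theta_2)^2&=4\cos^2\nu-c^2 .
\end{align}
Since $0\le\cos\sigma\le\cos\nu$, these three quantities are in increasing order. Using also $|\nabla f|\ge r_1^{-2}-r_2^{-2}$, we obtain
\begin{equation}
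\rho f=\sin\theta_1-\sin\theta_2\le\sin\vartheta\le\sin\theta_1+\sin\theta_2\le\frac{\rho|\nabla f|}{f}.
\label{angles}
\end{equation}
Therefore $\mu_2\ge1$ and $\mu_3\ge1$.

The map is smooth on the axis as well. There $c$ is a smooth function of $(\rho^2,z)$, and $c(2-c)$ vanishes at $\rho=0$. So $\sin^2\vartheta/\rho^2$ is smooth, and it is positive by (\ref{angles}). Hence $y=(\mu_3x_\perp,(c-1)/f)$ is smooth, where $x_\perp$ is the part of $x$ transverse to the axis. All stretches are at least one, so $\Theta$ is a local diffeomorphism. It is proper, because $\{f_1\le f\le f_2\}$ is compact for $0<f_1<f_2<\infty$. It is thus a covering of the simply connected space $\R^3\setminus\{0\}$, and so a diffeomorphism.

Transport $A$ as a one-form and $u$ as a function, and denote the results by tildes. In the frames above, $\tilde F_{jk}=F_{jk}/(\mu_j\mu_k)$, $\tilde D_j\tilde u=D_ju/\mu_j$ and $d^3y=\mu_1^2d^3x$. We have $\mu_j\le\mu_1$ for all $j$, and $\mu_j\mu_k\ge\mu_1$ for $j\ne k$. With $\Omega_R=\{f>1/R\}$ this gives
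\begin{equation}
\int_{\R^3}|\tilde B|^2\le\int_\Omega|B|^2,\qquad
\int_{\Omega_R}f^2|Du|^2\le\int_{|y|<R}\frac{|\tilde D\tilde u|^2}{|y|^2},\qquad
|y|^2|\tilde B|\le\frac{|B|}{|\nabla f|}.
\label{transplant}
\end{equation}

\subsection{The inequality for one source bounds the energy of the pair}

Suppose that (\ref{hardy}) holds on ${\cal A}$ with some $K>0$. Take a state of finite energy, in a gauge with $A(x_1)=0$ and $q_1=q$. Let $u$ be Lipschitz on $\Omega_R$ and equal to $n$ near $x_1$. Put $w=f-1/R$ and $\phi=\alpha wu$, and integrate
\begin{equation}
|E|^2\ge-2\la E,D\phi\ra-|D\phi|^2
\end{equation}
over $\Omega_R\cap\{r_1>\epsilon\}$. The function $w$ vanishes on $\partial\Omega_R$. Near $x_1$ it equals $1/r_1-\gamma+O(r_1)$, where $\gamma=1/r+1/R$. Gauss's law, (\ref{sing}) and (\ref{gs}) give
\begin{align}
-2\int\la E,D\phi\ra&=8\pi|q|^2(1/\epsilon-\gamma)+O(\epsilon),\nonumber\\
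\int|D\phi|^2&=4\pi|q|^2(1/\epsilon-\gamma)+\alpha^2\int w^2|Du|^2+O(\epsilon).
\end{align}
Since $0\le w\le f$, it follows that
\begin{equation}
\lim_{\epsilon\to0}\left[\int_{\Omega\cap\{r_1>\epsilon\}}|E|^2-\frac{4\pi|q|^2}\epsilon\right]
\ge-4\pi|q|^2\gamma-\alpha^2\inf_u\int_{\Omega_R}f^2|Du|^2 .
\label{half}
\end{equation}

To bound the infimum, let $\chi$ be a smooth cutoff that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and put $A_\eta=\chi(r_1/\eta)A$. Because $A=O(r_1)$, the field $B_\eta$ is bounded on $\{r_1\le2\eta\}$ uniformly in $\eta$. Elsewhere it equals $B$. As $\eta\to0$, therefore,
\begin{equation}
\int_\Omega|B_\eta|^2\to\int_\Omega|B|^2,\qquad
\int_\Omega f^2|A-A_\eta|^2\to0,\qquad
\limsup\delta(A_\eta)\le\delta(A).
\label{cut}
\end{equation}
The transported potential $\tilde A_\eta$ belongs to ${\cal A}$. Choose $\tilde u$ that attains $\Gamma_R(\tilde A_\eta)$ to within $\eta$. We may assume $|\tilde u|\le|n|$, because multiplying $\tilde u$ by $\min(1,|n|/|\tilde u|)$ does not increase the norm of its covariant derivative. By (\ref{hardy}) and (\ref{transplant}), the field $u=\tilde u\circ\Theta$ obeys
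\begin{equation}
\int_{\Omega_R}f^2|D_{A_\eta}u|^2\le\frac1K\int_\Omega|B_\eta|^2+\eta .
\end{equation}
Also $|D_Au-D_{A_\eta}u|\le|n|\,|A-A_\eta|$. By (\ref{cut}), the infimum in (\ref{half}) is at most $K^{-1}\int_\Omega|B|^2$.

Now let $R\to\infty$. The same argument applies to $-E$ in the other half space. Both estimates are gauge invariant, so the gauge can be chosen separately for each. Their sum is
\begin{equation}
H\ \ge\ V_C+\Big(1-\frac{\alpha^2}K\Big)H_B .
\label{lower}
\end{equation}

Thus the inequality (\ref{hardy}) for one source implies the bound (\ref{lower}) for the pair, with no loss in the constant. If (\ref{hardy}) is known only for potentials with $|y|^2|B|\le\delta'$, then the last relations in (\ref{transplant}) and (\ref{cut}) give (\ref{lower}) for every state with $\delta(A)<\delta'$.

\section{Magnetic Energy Outweighs Screening at Weak Coupling and in Weak Fields}

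We now prove (\ref{hardy}). The trial field $u$ will solve a heat equation on concentric spheres, with the logarithm of the radius as time.

Let $A\in{\cal A}$. A smooth gauge transformation that equals the identity near the origin achieves $y\cdot A=0$ and leaves $\Gamma_R$ unchanged. Put $|y|=e^\tau$. Then $A(\tau)$ is a connection on the unit sphere, and it vanishes for very negative $\tau$. In this section $D$ is the covariant derivative on that sphere, including the Levi-Civita connection. A dot means $\partial_\tau$, while $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and the real inner product of $L^2(S^2)$. In an orthonormal frame put $F=F_{12}$, $Z=\dot A$ and $L=-D_jD_j$, and write
\begin{equation}
k=\|Z\|^2,\qquad m=\|F\|^2,\qquad p=\|Du\|^2,\qquad\ell=\|Lu\|^2 .
\end{equation}
We have $|Z|^2+|F|^2=|y|^4|B|^2$. The integral of $|B|^2$ over $|y|<R$ and the integral defining $\Gamma_R$ are, respectively,
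\begin{equation}
\int_{-\infty}^{\ln R}e^{-\tau}(k+m)\,d\tau,\qquad
\int_{-\infty}^{\ln R}e^{-\tau}\big(\|\dot u\|^2+p\big)\,d\tau .
\end{equation}
It is therefore enough to find $u$ and a function $\Psi(\tau)\ge0$, zero for very negative $\tau$, such that
\begin{equation}
k+m-K\big(\|\dot u\|^2+p\big)\ \ge\ \dot\Psi-\Psi .
\label{goal}
\end{equation}
Indeed, $e^{-\tau}$ times the right side integrates to $\Psi(\ln R)/R\ge0$.

For a constant $\kappa>0$, let $u$ be the smooth solution of the linear equation
\begin{equation}
\dot u=-\kappa Lu,\qquad u=n\ \text{ for very negative }\tau .
\label{flow}
\end{equation}
The eigenvalues of $u$ stay between the extreme eigenvalues of $n$. This is the maximum principle for systems \cite{hamilton}. At a point where the largest eigenvalue is maximal on the sphere, extend a unit eigenvector $v$ by parallel transport along geodesics. Then $v^\dagger\dot uv=\kappa\Delta(v^\dagger uv)\le0$ at that point. The smallest eigenvalue is treated in the same way. In particular $\osc u\le1$. With $W=Du$, (\ref{comm}) gives
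\begin{equation}
\|[F,u]\|^2\le m,\qquad\|\dot W-D\dot u\|^2=\|[Z,u]\|^2\le k .
\label{contract}
\end{equation}

We also need the Bochner formula for bundle-valued forms (see, for example, \cite{bl}), which we derive in the form used here. Put $D_\pm=D_1\pm iD_2$ and $P=D_+u$. Commuting derivatives on the unit sphere gives
\begin{equation}
D_-P=-Lu+[F,u],\qquad D_+P^\dagger=-Lu-[F,u],\qquad[D_-,D_+]P=2P+2[F,P].
\label{ricci}
\end{equation}
Integration by parts gives $\|D_-P\|^2-\|D_+P\|^2=(P,[D_-,D_+]P)$. Also $\|P\|^2=p$, and the Hermitian matrix $Lu$ is orthogonal to the anti-Hermitian matrix $[F,u]$. Hence, for every smooth Hermitian $u$,
\begin{equation}
\ell+\|[F,u]\|^2=\|D_+P\|^2+2p+2\big(P,[F,P]\big).
\label{bochner}
\end{equation}

\subsection{Fields of arbitrary strength obey the inequality with $K=7/10$}

The last term of (\ref{bochner}) has no sign. We control it by a matrix version of the Gagliardo-Nirenberg argument, with constants independent of $N$. Put
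\begin{equation}
M=PP^\dagger,\quad M'=P^\dagger P,\quad S=M+M',\quad G=M-M',\quad
X=\|M\|^2=\|M'\|^2,\quad s=\|D_+P\|^2 .
\end{equation}
Then $(P,[F,P])=(F,G)$ and $\|S\|^2+\|G\|^2=4X$. Since $M$ and $M'$ are positive semidefinite, $(M,M')\ge0$. Consequently
\begin{equation}
\|G\|^2\le2X,\qquad\|S\|\,\|G\|\le2X .
\label{SG}
\end{equation}

Subtract a constant multiple of the identity from $u$ to obtain a field $u_0$ of operator norm at most $1/2$. In $X=\int2\tr(PP^\dagger PP^\dagger)$, write the first factor as $D_+u_0$ and integrate by parts. By (\ref{ricci}),
\begin{equation}
X=\int2\tr\Big[(Lu+[F,u])(Mu_0+u_0M')-(D_+P)\,P^\dagger u_0P^\dagger\Big].
\label{gn}
\end{equation}
The Hermitian part of $Mu_0+u_0M'$ is $\frac12\{S,u_0\}$, of norm at most $\frac12\|S\|$. Its anti-Hermitian part is $\frac12[G,u_0]$, of norm at most $\frac12\|G\|$. Further,
\begin{equation}
\|P^\dagger u_0P^\dagger\|^2=\int2\tr(u_0Mu_0M')\le X/4 .
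\end{equation}
The real part of (\ref{gn}) therefore yields
\begin{equation}
2X\le\sqrt\ell\,\|S\|+\sqrt m\,\|G\|+\sqrt{sX}.
\end{equation}
Multiplying by $\|G\|/(2X)$ and using (\ref{SG}), we get
\begin{equation}
\|G\|\le\sqrt\ell+\sqrt m+\sqrt{s/2},
\end{equation}
which is trivially true if $X=0$. Insert this in (\ref{bochner}), and use $\sqrt{2ms}-s\le m/2$ and $2\sqrt{\ell m}\le\frac32\ell+\frac23m$. The result is
\begin{equation}
2p\le\ell+m-s+2\sqrt m\,\|G\|\le\ell+2\sqrt{\ell m}+\tfrac72m\le\tfrac52\ell+\tfrac{25}6m .
\label{sphere}
\end{equation}

Now choose $\kappa=1$ and $\Psi=\frac23p$, so that $\|\dot u\|^2=\ell$. By (\ref{contract}), $\dot p\le-2\ell+2\sqrt{pk}$. Since $\frac43\sqrt{pk}\le k+\frac49p$, we have $\dot\Psi-\Psi\le k-\frac43\ell-\frac29p$. With (\ref{sphere}) this gives
\begin{equation}
k+m-\tfrac7{10}(\ell+p)-(\dot\Psi-\Psi)\ \ge\ m+\tfrac{19}{30}\ell-\tfrac{43}{90}p
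\ \ge\ \tfrac1{216}m+\tfrac{13}{360}\ell\ \ge\ 0 .
\end{equation}
Thus (\ref{hardy}) holds with $K=7/10$ for every $A\in{\cal A}$.

\subsection{Weak fields obey the inequality with $K$ close to $9/4$}

Suppose that $|y|^2|B|\le\delta$, so that $|Z|\le\delta$ and $|F|\le\delta$. By (\ref{comm}) and (\ref{bochner}), every smooth Hermitian field $\xi$ on the sphere satisfies
\begin{equation}
\|L\xi\|^2+\|[F,\xi]\|^2\ge2(1-\delta)\|D\xi\|^2 .
\label{weak}
\end{equation}
Taking $\xi=u$ gives
\begin{equation}
m\ge2(1-\delta)p-\ell .
\label{w1}
\end{equation}
Taking for $\xi$ an eigenfunction of $L$ with eigenvalue $\lambda\ge0$ gives $\lambda^2+\delta^2\ge2(1-\delta)\lambda$. Multiply this by $\lambda$ and expand $u$ in eigenfunctions. With $h=Lu$ we find
\begin{equation}
\|Dh\|^2=(u,L^3u)\ge2(1-\delta)\ell-\delta^2p .
\label{w2}
\end{equation}

Now choose $\kappa=2$ and $\Psi=\frac12p+2\ell$, so that $\|\dot u\|^2=4\ell$. Differentiating $h=-D_jW_j$ gives
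\begin{equation}
\dot\ell=2(Dh,\dot W)+2t,\qquad t=\big(h,\,i[Z_j,W_j]\big),\qquad
4|t|\le4\delta\sqrt{\ell p}\le\delta(p+4\ell).
\end{equation}
From $\|\dot W-W/2\|^2\ge0$ we have $\|\dot W\|^2\ge\dot p/2-p/4$. By (\ref{contract}),
\begin{align}
k\ge\|\dot W+2Dh\|^2&=\|\dot W\|^2+2\dot\ell-4t+4\|Dh\|^2\nonumber\\
&\ge(\dot\Psi-\Psi)+\tfrac14p+2\ell+4\|Dh\|^2-\delta(p+4\ell).
\end{align}
Adding (\ref{w1}) and using (\ref{w2}), we obtain
\begin{equation}
k+m-(\dot\Psi-\Psi)\ge\big(\tfrac94-3\delta\big)(p+4\ell)-4\delta^2p\ge K(\delta)\big(\|\dot u\|^2+p\big).
\end{equation}
Thus (\ref{hardy}) holds with $K=K(\delta)$ whenever $|y|^2|B|\le\delta$.

\section{Supercritical Sources Have No Ground State}

\subsection{The energy is unbounded below for $\alpha>\alpha_*$}

If $\alpha>\alpha_*$, there are $A\in{\cal A}$ and $R>0$ with
\begin{equation}
\int|B|^2<\alpha^2\,\Gamma_R(A).
\label{violate}
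\end{equation}
We may take $A$ to have compact support. To see this, pass to the gauge $y\cdot A=0$. Outside a sphere of radius $R'>R$, replace $A$ by its pullback under inversion in that sphere. The new potential is Lipschitz and compactly supported. Its exterior contribution to $\int|B|^2$ is $\int_{|y|<R'}(|y|/R')^2|B|^2$, which tends to zero as $R'\to\infty$ by dominated convergence. Smoothing near $|y|=R'$ changes $\int|B|^2$ arbitrarily little, and none of these steps changes $\Gamma_R$.

Put $A_\lambda(x)=\lambda^{-1}A((x-x_1)/\lambda)$. For small $\lambda>0$ it vanishes near both sources. Take $q_1=-q_2=q$, and let $D$ refer to $A_\lambda$. We look for
\begin{equation}
\phi_i=\frac{q_i}{r_i}+\psi_i,\qquad D^2\phi_i=0\ \text{ for }x\ne x_i .
\end{equation}
The equation for $\psi_i$ has a smooth source of compact support. The inequalities of Kato and Hardy give $\int|D\psi|^2\ge\frac14\int|\psi|^2/r_1^2$, so the Lax-Milgram theorem provides a solution. It is smooth, and it is harmonic outside a compact set, with $\psi_i=O(|x|^{-1})$ and $\nabla\psi_i=O(|x|^{-2})$. Then $E=-D(\phi_1+\phi_2)$ defines a state, and Green's formula gives
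\begin{equation}
2g^2H=\frac1\lambda\int|B|^2+4\pi\sum_{i=1}^2\la q_i,\psi_i(x_i)\ra
+4\pi\la q_1,\phi_2(x_1)\ra+4\pi\la q_2,\phi_1(x_2)\ra .
\label{green}
\end{equation}

By Kato's inequality, $|\phi_i|-|q|/r_i$ is subharmonic away from $x_i$. It is bounded and vanishes at infinity, so it is nonpositive. The last two terms of (\ref{green}) therefore add up to at most $8\pi|q|^2/r$.

For the self-energy terms, evaluate $\int_{r_i>\epsilon}|D\phi_i|^2$ in two ways. Green's formula gives $4\pi|q|^2/\epsilon+4\pi\la q_i,\psi_i(x_i)\ra+O(\epsilon)$. The identity (\ref{gs}) with $w=1/r_i$ gives
\[
\frac{4\pi|q|^2}\epsilon+8\pi\la q_i,\psi_i(x_i)\ra+\int\frac{|D(r_i\phi_i)|^2}{r_i^2}+O(\epsilon).
\]
Hence
\begin{equation}
4\pi\la q_i,\psi_i(x_i)\ra=-\int\frac{|D(r_i\phi_i)|^2}{r_i^2}\le0 .
\label{self}
\end{equation}
Now $r_1\phi_1=\alpha n+r_1\psi_1$. Multiplying the second term by $\chi(r_1/\eta)$ makes this field equal to $\alpha n$ near $x_1$, and changes the integral in (\ref{self}) by $O(\eta)$. For $i=1$ that integral is therefore at least $\alpha^2\Gamma_R(A)/\lambda$. Altogether,
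\begin{equation}
2g^2H\le\frac1\lambda\left[\int|B|^2-\alpha^2\Gamma_R(A)\right]+\frac{8\pi|q|^2}r .
\end{equation}
By (\ref{violate}) the right side tends to $-\infty$ as $\lambda\to0$. Thus $V(r)=-\infty$ for $\alpha>\alpha_*$.

\subsection{Arbitrarily weak fields suffice for $\alpha>3/2$}

Here we adapt to the pair the magnetic dipole ansatz of \cite{sw}, which is also used in \cite{taubes}. Let $T_1,T_2,T_3$ be one half of the Pauli matrices, acting on two eigenvectors of $q$ with the largest and smallest eigenvalues. Then $[q,T_1]=i\alpha T_2$ and $\la q,T_3\ra=\alpha$. For $\zeta\in C_c^\infty(0,1)$ and small $b,\lambda>0$, put
\begin{equation}
a=b\,\zeta(r_1/\lambda)\,\frac{\sin\theta_1}{r_1}\,e_\varphi,\qquad
A=aT_1,\qquad E=-q\nabla f+\alpha faT_2-T_3\nabla\omega ,
\end{equation}
where $\omega$ is the decaying solution of $\Delta\omega=\alpha f|a|^2$. By axial symmetry, $a\cdot\nabla f=a\cdot\nabla\omega=\nabla\cdot a=0$. Hence $D\cdot E=(\alpha f|a|^2-\Delta\omega)T_3=0$ away from the sources, and we have a state. Since $\int\nabla f\cdot\nabla\omega=-\alpha\int f^2|a|^2$,
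\begin{equation}
2g^2(H-V_C)=\int\big(|\nabla\times a|^2-\alpha^2f^2|a|^2\big)+\int|\nabla\omega|^2 .
\end{equation}
On the support of $a$ we have $f=r_1^{-1}(1+O(\lambda))$. Rescaling gives
\begin{equation}
2g^2(H-V_C)\le\frac{b^2}\lambda\left[\frac{8\pi}3\int_0^1\Big(\zeta'(t)^2+(2-\alpha^2)\frac{\zeta(t)^2}{t^2}\Big)dt+C\lambda+Cb^2\right],
\qquad\delta(A)\le Cb,
\end{equation}
with $C$ independent of $b$ and $\lambda$. The best constant in Hardy's inequality $\int\zeta'^2\ge\frac14\int\zeta^2/t^2$ is $1/4$. So for $\alpha^2>9/4$ we can choose $\zeta$ to make the integral negative. Fix a small $b$ and let $\lambda\to0$.

Thus for $\alpha>3/2$ the energy tends to $-\infty$ along states on which $\delta(A)$ is as small as we please.

\section{The Classical Yang-Mills Potential Is Either Exactly Coulomb or Unbounded Below}

Section IV A shows that $\alpha_*^2\ge7/10$. If (\ref{hardy}) held on ${\cal A}$ with some $K>9/4$, then (\ref{lower}) would bound $H$ below at $\alpha^2=K$, contrary to Section V B. This proves (\ref{window}).

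The inequality (\ref{hardy}) passes to the supremum $K=\alpha_*^2$, and so (\ref{lower}) holds with this constant. For $\alpha\le\alpha_*$ it gives $H\ge V_C$, and the Coulomb state attains the bound. For $\alpha>\alpha_*$, Section V A gives $V=-\infty$. This proves (\ref{main}).

If $\alpha^2<K(\delta(A))$, choose $\delta'>\delta(A)$ with $\alpha^2<K(\delta')$. Sections III and IV B then give (\ref{lower}) with $K=K(\delta')$, so $H\ge V_C$. The second part of (B) is the result of Section V B.

It remains to treat equality. If (\ref{lower}) holds with $K>\alpha^2$ and $H=V_C$, then $B=0$, and we can choose the gauge $A=0$. Write $E=-\nabla(q_1/r_1+q_2/r_2)+E'$. The field $E'$ is divergence free, square integrable and bounded near the sources. It is therefore orthogonal to the gradient term, and
\begin{equation}
H=\frac{4\pi\la q_1,q_2\ra}{g^2r}+\frac1{2g^2}\int|E'|^2 .
\end{equation}
Since $|q_1|=|q_2|=|q|$, this equals $V_C$ only if $q_2=-q_1$ and $E'=0$. The proofs of (A) and (B) are complete.

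As an example, take SU(3) and $Q={\rm diag}(\frac23,-\frac13,-\frac13)$, normalized so that $Q^aQ^a=C_F=4/3$. Then $\alpha=\alpha_s$, and at every separation
\begin{equation}
V(r)=-\frac43\,\frac{\alpha_s}r\qquad\text{for}\quad\alpha_s\le\sqrt{7/10},
\end{equation}
with no classical correction. The Coulomb field remains a strict local minimum, in the sense of (B), for all $\alpha_s<3/2$.

\section{Conclusions}

When the potential is defined as the least field energy, the claim of \cite{nayak} about the classical theory fails for $\alpha\le\alpha_*$. In that range no precession of the colors and no configuration of the field lowers the energy below the Coulomb value. For $\alpha>\alpha_*$ the Coulomb potential does fail, and in a strong sense: point sources have no state of least energy at all. The critical coupling of the pair is that of a single source, and it lies between $\sqrt{7/10}$ and $3/2$ for every SU($N$). The threshold for local minimality is exactly $3/2$.

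We have not determined whether $\alpha_*=3/2$. By (B), a state that beats the Coulomb field at some $\alpha<3/2$ must have $3\delta(A)+4\delta(A)^2\ge9/4-\alpha^2$, so it cannot be a small perturbation. All of these results are classical. They do not address the running of the coupling or confinement in the quantum theory.

\end{document}
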